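\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Simplices and the Bezout inequality]{A short proof that the Bezout inequality for mixed volumes characterizes simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mixed volume, Bezout inequality, convex polytope, pyramid, simplex}
\subjclass[2020]{Primary 52A39, 52A40, 52B11}

\begin{abstract}
Saroglou, Soprunov and Zvavitch proved that an $n$-polytope $\D$ which satisfies
$$V(K_1,\dots,K_r,\D[n-r])V_n(\D)^{r-1}\leq \prod_{i=1}^r V(K_i,\D[n-1])$$
for some $2\leq r\leq n$ and all convex bodies $K_1,\dots,K_r$ is a simplex. We give a short direct proof. If $\D$ is not a simplex, the inequality fails for two polytopes, obtained by attaching a low pyramid to a suitable facet and by cutting that facet off. The argument uses the facet formula for mixed volumes and one application of Minkowski's first inequality, without its equality case. We also shorten the proof of the recent extension to all convex bodies by Langharst and Wang.
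\end{abstract}

\maketitle

\section{Introduction}

Soprunov and Zvavitch \cite{SZ} translated Bezout's bound for the degree of an intersection of hypersurfaces into the following inequality, valid for an $n$-simplex $\D$, convex bodies $K_1,\dots,K_r\subset\R^n$, and $2\leq r\leq n$:
\begin{equation}\label{e:Br}
V(K_1,\dots,K_r,\D[n-r])V_n(\D)^{r-1}\leq \prod_{i=1}^r V(K_i,\D[n-1]).
\end{equation}
Here $V_n$ is volume, $V$ is mixed volume, and $\D[m]$ stands for $m$ copies of $\D$. They conjectured that no other $n$-dimensional body $\D$ has this property. For polytopes this is the main theorem of Saroglou, Soprunov and Zvavitch \cite{SSZ1}, and our purpose is to give a simpler proof of it.

\begin{Th}\label{T:main}
Let $2\leq r\leq n$. If an $n$-dimensional polytope $\D\subset\R^n$ satisfies \eqref{e:Br} for all convex bodies $K_1,\dots,K_r$, then $\D$ is a simplex.
\end{Th}

The original proof moves a facet and shows that the new polytope is homothetic to the old one. It runs an induction based on the Aleksandrov--Fenchel inequality and uses Minkowski's existence and uniqueness theorem. A second proof, through weakly decomposable bodies, appears in \cite{SSZ2}, and further necessary conditions were found by Szusterman \cite{Sz1,Sz2}. Langharst and Wang \cite{LW} recently settled the whole conjecture.

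\begin{Th}\label{T:general}
The conclusion of Theorem~\ref{T:main} holds for every $n$-dimensional convex body $\D\subset\R^n$ satisfying \eqref{e:Br} for all $K_1,\dots,K_r$.
\end{Th}

This includes the second theorem of \cite{SSZ1}, by which every boundary point of such a body lies on a boundary segment. There are two proofs in \cite{LW}. The first derives an identity for longest chords and then appeals to the Rogers--Shephard characterization of simplices \cite{RS} in terms of the covariogram. The second derives an identity for relative inradii from Aleksandrov's variational formula and the Aleksandrov--Fenchel inequality. Our proof of Theorem~\ref{T:main} needs neither identity and none of these theorems. It involves no differentiation, no induction, and no equality case of a mixed volume inequality.

We now describe the argument. Put $K=\D$. Taking $K_3=\dots=K_r=K$ in \eqref{e:Br} and cancelling $V_n(K)^{r-2}$ gives
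\begin{equation}\label{e:B}
V(L,M,K[n-2])V_n(K)\leq V(L,K[n-1])V(M,K[n-1])
\end{equation}
for all convex bodies $L,M$, so only this case has to be considered. A polytope $K$ other than a simplex has a facet $F$ over which it is not a pyramid. A pyramid with base $F$ and the same volume as $K$ is then taller than $K$, so at some level its section is smaller than that of $K$. We cut $K$ at that level to get $M$, and attach a low pyramid to $F$ to get $L$. This pair violates \eqref{e:B}.

Several ingredients have precedents. Truncations parallel to a facet are used, at small depth, in \cite{SSZ1}. Pushing a facet outwards and applying Minkowski's inequality in its hyperplane is the method of \cite[Sec.~4.2]{SSZ2}, where $M$ is a half-ball; see also \cite{Sz2}. Comparison with a cone of equal volume is classical, as in \cite{Gr}. The closest earlier argument is the first proof in \cite{LW}, which integrates the same kind of bound for the projections of $K\cap(K-tv)$. Our simplification comes from working with the sections parallel to a facet. For these the comparison says at once that $K$ is a pyramid, and no further characterization of simplices is required.

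Section~\ref{S:main} contains the entire proof of Theorem~\ref{T:main}. Section~\ref{S:general} is a supplement, in which a similar reduction to cones removes the Rogers--Shephard theorem from the first proof of Theorem~\ref{T:general}.

\section{Preliminaries}

All facts in this section can be found in Schneider's book \cite{Sch}. A \emph{convex body} is a non-empty compact convex set, and an \emph{$n$-polytope} is a polytope of dimension $n$. For a convex body $K$ and $u\in\mS^{n-1}$, let $h_K(u)=\max_{x\in K}\la x,u\ra$, and let $K^u$ be the face on which the maximum is attained. Mixed volumes are non-negative, symmetric, multilinear, monotone and translation invariant. We write $V'$ for the $(n-1)$-dimensional mixed volume of bodies lying in parallel hyperplanes.

For polytopes $A,P_1,\dots,P_{n-1}$ we have the \emph{facet formula} \cite[Sec.~5.1]{Sch}
\begin{equation}\label{e:facet}
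V(A,P_1,\dots,P_{n-1})=\frac1n\sum_{u\in\mS^{n-1}}h_A(u)\,V'(P_1^u,\dots,P_{n-1}^u),
\end{equation}
in which only finitely many terms are non-zero. If $A\subseteq B$ are polytopes, then $h_B-h_A\geq0$. Subtracting the two formulas and keeping a single term, we get for every $u$
\begin{multline}\label{e:one}
V(B,P_1,\dots,P_{n-1})-V(A,P_1,\dots,P_{n-1})\\
\geq\frac1n\big(h_B(u)-h_A(u)\big)V'(P_1^u,\dots,P_{n-1}^u).
\end{multline}

\emph{Minkowski's first inequality} \cite[Theorem 7.2.1]{Sch}, for convex bodies $G,F$ in parallel hyperplanes, states that
\begin{equation}\label{e:Mink}
V'(G,F[n-2])^{n-1}\geq V_{n-1}(G)\,V_{n-1}(F)^{n-2}.
\end{equation}
For $n=2$ it is an identity.

The remaining facts are needed only in Section~\ref{S:general}. Let $K$ be an $n$-dimensional convex body. It is the convex hull of its extreme points. Its \emph{regular} boundary points, those with a unique outer unit normal, are dense in its boundary \cite[Sec.~2.2]{Sch}. Its surface area measure $S(K,\cdot)$ satisfies $S(K,\{u\})=V_{n-1}(K^u)$ and, for every convex body $A$,
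\begin{equation}\label{e:int}
V(A,K[n-1])=\frac1n\int_{\mS^{n-1}}h_A\,dS(K,\cdot).
\end{equation}
Lastly, if $v\in\mS^{n-1}$ and $A|v^\bot$ is the orthogonal projection of $A$ to $v^\bot$, then by \cite[Theorem 5.3.1]{Sch}
\begin{equation}\label{e:proj}
nV([0,v],A_1,\dots,A_{n-1})=V'(A_1|v^\bot,\dots,A_{n-1}|v^\bot).
\end{equation}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Let $F=K^u$ be a facet of an $n$-polytope $K$. We call $K$ a \emph{pyramid over $F$} if $K=\conv(F\cup\{y\})$ for some point $y$. Set
$$w=h_K(u)+h_K(-u),\qquad T=\frac{nV_n(K)}{V_{n-1}(F)}.$$
Thus $w$ is the height of $K$ over $F$, and $T$ is the height of a pyramid with base $F$ and volume $V_n(K)$. For $0<t<w$ consider the $n$-polytope
$$M_t=\{x\in K:\la x,u\ra\leq h_K(u)-t\}.$$
Its facet $M_t^u$ is the section of $K$ at distance $t$ from $F$.

\begin{Lemma}\label{L:cut}
If $K$ is not a pyramid over $F$, then for some $t\in(0,w)$
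\begin{equation}\label{e:cut}
\frac{V'(M_t^u,F[n-2])}{V_{n-1}(F)}>1-\frac tT\geq\frac{V(M_t,K[n-1])}{V_n(K)}.
\end{equation}
\end{Lemma}

\begin{proof}
Take $y\in K^{-u}$. The pyramid $\conv(F\cup\{y\})$ has height $w$ and is properly contained in $K$, so it has smaller volume. Hence $w<T$, and
$$\int_0^w\frac{V_{n-1}(M_t^u)}{V_{n-1}(F)}\,dt=\frac Tn=\int_0^T\Big(1-\frac tT\Big)^{n-1}dt>\int_0^w\Big(1-\frac tT\Big)^{n-1}dt.$$
Therefore $V_{n-1}(M_t^u)>(1-t/T)^{n-1}V_{n-1}(F)$ for some $t\in(0,w)$, and \eqref{e:Mink} gives the first inequality in \eqref{e:cut}. The second follows from \eqref{e:one} applied to $M_t\subseteq K$:
\[
V_n(K)-V(M_t,K[n-1])\geq\frac tn\,V_{n-1}(F)=\frac tT\,V_n(K).\qedhere
\]
\end{proof}

Since \eqref{e:Br} implies \eqref{e:B}, the next statement proves Theorem~\ref{T:main}.

\begin{Th}\label{T:pair}
If an $n$-polytope $K\subset\R^n$, $n\geq2$, is not a simplex, then \eqref{e:B} fails for some $n$-polytopes $L$ and $M$.
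\end{Th}

\begin{proof}
Choose $n+1$ affinely independent vertices of $K$ and one further vertex $z$. The facets of $K$ have no common point, so some facet $F=K^u$ misses $z$. It also misses one of the other $n+1$ chosen vertices. With two vertices outside $F$, the polytope $K$ is not a pyramid over $F$. Let $M=M_t$ be given by Lemma~\ref{L:cut}.

Take $x$ in the relative interior of $F$. For small $s>0$ the point $x+su$ satisfies all facet inequalities of $K$ except that of $F$. Fix such an $s$ and put $L=\conv(K\cup\{x+su\})$. Then $h_L(u)=h_K(u)+s$, and $h_L=h_K$ at the other facet normals of $K$. By \eqref{e:facet}, and by \eqref{e:one} applied to $K\subseteq L$,
\begin{align*}
V(L,K[n-1])&=V_n(K)+\frac sn\,V_{n-1}(F),\\
V(L,M,K[n-2])&\geq V(M,K[n-1])+\frac sn\,V'(M^u,F[n-2]).
\end{align*}
Consequently, the left side of \eqref{e:B} minus its right side is at least
$$\frac sn\Big(V'(M^u,F[n-2])\,V_n(K)-V_{n-1}(F)\,V(M,K[n-1])\Big),$$
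which is positive by \eqref{e:cut}.
\end{proof}

\section{Proof of Theorem~\ref{T:general}}\label{S:general}

A general convex body may have no facets. In place of Lemma~\ref{L:cut} we use the chord identity of Langharst and Wang. Both the lemma below and its proof are theirs \cite[Sec.~3]{LW}; we include the proof for completeness. For earlier characterizations of simplices in this spirit, see \cite{Ma}.

\begin{Lemma}\label{L:chord}
Let $K$ be an $n$-dimensional convex body satisfying \eqref{e:B} for all $L,M$. If $x\in K^u$ and $y\in K^{-u}$, then $V([x,y],K[n-1])=V_n(K)$.
\end{Lemma}

\begin{proof}
Write $y-x=\ell v$ with $\ell>0$ and $v\in\mS^{n-1}$, and put
$$I=[0,v],\qquad a=V_{n-1}(K|v^\bot)=nV(I,K[n-1]),\qquad T=nV_n(K)/a.$$
We must show that $\ell=T$. Monotonicity gives $\ell\leq T$.

For $0<t<\ell$ let $N_t=K\cap(K-tv)$. Since $N_t+tI\subseteq K$, we have $V(N_t,K[n-1])\leq(1-t/T)V_n(K)$. So \eqref{e:B} for the pair $I,N_t$, combined with \eqref{e:proj}, gives
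$$V'\big(N_t|v^\bot,(K|v^\bot)[n-2]\big)\leq(1-t/T)\,a.$$
By \eqref{e:Mink}, $V_{n-1}(N_t|v^\bot)\leq(1-t/T)^{n-1}a$.

The set $N_t|v^\bot$ consists of the points over which the chord of $K$ parallel to $v$ has length at least $t$. No such chord is longer than $\ell$, because $x$ and $y$ lie in opposite supporting hyperplanes. By Fubini's theorem,
$$V_n(K)=\int_0^\ell V_{n-1}(N_t|v^\bot)\,dt\leq V_n(K)\Big(1-\Big(1-\frac\ell T\Big)^n\Big).$$
This forces $\ell=T$.
\end{proof}

Applied at a regular point, the lemma shows that $K$ is a cone, and we can count extreme points as we counted vertices in Theorem~\ref{T:pair}.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Suppose $K=\D$ satisfies \eqref{e:B} for all $L,M$ and is not a simplex. Choose $n+1$ affinely independent extreme points of $K$ and one further extreme point $z$. The boundary points $x$ for which $[z,x]$ meets the interior of $K$ form a non-empty relatively open set, so one of them is regular. Fix such an $x$ and let $u$ be its outer unit normal. Then $z\notin K^u$, so at least two extreme points of $K$ lie outside $K^u$.

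Take $y\in K^{-u}$. Since $h_{[x,y]}\leq h_K$, Lemma~\ref{L:chord} and \eqref{e:int} show that
$$h_K(\theta)=\max\{\la x,\theta\ra,\la y,\theta\ra\}\quad\text{for $S(K,\cdot)$-almost all }\theta.$$
By regularity, $\la x,\theta\ra<h_K(\theta)$ whenever $\theta\neq u$. Thus $h_{K-y}$ vanishes almost everywhere on $\mS^{n-1}\setminus\{u\}$, and \eqref{e:int} yields
$$V_n(K)=V(K-y,K[n-1])=\frac1n\big(h_K(u)-\la y,u\ra\big)V_{n-1}(K^u).$$
The right side is the volume of the cone $\conv(K^u\cup\{y\})\subseteq K$. Hence $K$ equals this cone, and $y$ is its only extreme point outside $K^u$, a contradiction.
\end{proof}

\end{document}
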